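\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\title[Distances and minimizing geodesics for $H^2$-metrics]
{Geodesic distances and minimizing geodesics for Sobolev $H^2$-metrics on spaces of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
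We study the geodesic boundary value problem for the four $H^2$-metrics on plane curves that Bauer, Bruveris and Michor represented by $R$-transforms. Three of them see only the normal part of the second derivative. For these we show that the differential constraint in the $R$-transform can be relaxed without changing the geodesic distance. For one metric this gives an explicit formula for the distance between arbitrary closed curves, and the metric completion. For two of them, generic geodesics minimize on no initial time interval. For the full $H^2$-metric, and for Sobolev metrics of every real order $p>3/2$, we prove that geodesics are as regular as their endpoints. Hence any two smooth closed curves in the same component are joined by a smooth minimizing geodesic, and optimal reparameterizations are smooth. This answers a question of Bruveris.
\end{abstract}

\maketitle
\tableofcontents

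\section{Introduction}

This article is about shortest paths in the manifold $\Imm(S^1,\R^2)$ of smooth closed plane curves, for reparameterization invariant metrics of order two. Shape analysis compares two curves by their geodesic distance, and it reads a minimizing geodesic as the best deformation of one curve into the other. One therefore wants to know the value of the distance and whether a smooth path realizes it. In infinite dimensions, solving the geodesic equation settles neither question.

The $L^2$-metric induces a degenerate distance \cite{MM}. For metrics of order one there are square root transforms, which turn the metric into an $L^2$-metric on a function space \cite{YMSM,SKJJ,BBMM}. Bauer, Bruveris and Michor \cite{BBM} constructed such maps, called $R$-transforms, for the following four metrics:
\begin{align}
G_c(h,h)&=\int \langle D_sh,v\rangle^2+\kappa^{-3/2}\langle D_s^2h,n\rangle^2\ud s\,,\label{m1}\\
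G_c(h,h)&=\int \langle D_sh,v\rangle^2+\langle D_s^2h,n\rangle^2\ud s\,,\label{m2}\\
G_c(h,h)&=\int |D_sh|^2+\langle D_s^2h,n\rangle^2\ud s\,,\label{m3}\\
G_c(h,h)&=\int |D_sh|^2+|D_s^2h|^2\ud s\,.\label{m4}
\end{align}
Here $v$, $n$ and $\kappa$ are the unit tangent, the unit normal and the curvature of $c$, and \eqref{m1} requires $\kappa>0$. On open curves they describe the geodesics of \eqref{m1} and \eqref{m2} explicitly. On closed curves they prove that the four geodesic equations are locally well-posed. For \eqref{m1} and \eqref{m2} they also note the lower bound $\dist_\op\le\dist_\cl$ of the distance through closed curves by the distance through open ones.

Later work has concentrated on metrics that, like \eqref{m4}, control the whole highest derivative. Sobolev metrics of integer order $p\ge2$ are geodesically complete \cite{BMM}, and minimizing geodesics exist among curves of class $H^p$ \cite{NPV,Br15}. These results extend to real orders $p>3/2$ \cite{BHM} and to curvature weighted metrics on surfaces \cite{BMW}. Whether a minimizing geodesic between smooth curves is smooth was left open in \cite{Br15}. Bruveris \cite{Br17} proved it when the endpoints are not conjugate. On diffeomorphism groups of flat tori, Heslin \cite{He} dispensed with this hypothesis for geodesics whose regularity is already well above the order of the metric.

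We continue the study of \cite{BBM} on closed curves. The first three metrics are treated by one relaxation theorem, Thm.~\ref{thm:relax}. It rests on the observation that corners can be created at arbitrarily small cost.

For metric \eqref{m1} we show that $\dist_\cl=\dist_\op$ between centrally symmetric curves of the same rotation number, and that this distance is never attained between distinct curves (Thm.~\ref{thm:m1}).

For metric \eqref{m2} the equality holds for \emph{all} closed curves of the same rotation number:
\[
\dist_\cl(c_0,c_1)^2=\int_{S^1}d_g\Big(\big(\sqrt{|c_0'|},\kappa_0|c_0'|^2\big),\big(\sqrt{|c_1'|},\kappa_1|c_1'|^2\big)\Big)^2\ud\theta\,.
\]
Here $d_g$ is the explicitly known distance of $4dx^2+x^{-6}dy^2$ on a half-plane. The metric completion of each component is a CAT(0) space (Thm.~\ref{thm:m2}). A generic geodesic minimizes on no initial time interval, and from a curve with $|\kappa|>1/3$ no other curve is reached by a minimizing geodesic (Thm.~\ref{thm:m2min}).

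For metric \eqref{m3} the image of the $R$-transform has infinite codimension. Nevertheless the transform preserves distances on open curves, and on closed curves only the two scalar closing conditions remain (Thm.~\ref{thm:m3}). Again generic geodesics do not minimize (Thm.~\ref{thm:m3min}).

Metric \eqref{m4} behaves in the opposite way. Every geodesic is as regular as its endpoints, whether or not they are conjugate. Any two smooth curves in the same component are joined by a smooth minimizing geodesic, and the same is true modulo reparameterizations. We prove this for Sobolev metrics of every real order $p>3/2$ on closed curves in $\R^d$ (Thm.~\ref{thm:m4}), which answers the question of \cite{Br15}.

Two points are not settled here. For \eqref{m1} and \eqref{m3}, the distance between non-symmetric closed curves is only reduced to a simpler variational problem. For \eqref{m3}, we do not classify the exceptional geodesics that do minimize.

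\section{Background material and notation}

\subsection{Notation}
Let $M$ be $S^1=\R/2\pi\Z$ or $[0,2\pi]$, with parameter $\theta$ and derivative $'$. We identify $\R^2$ with $\mathbb C$. For $c\in\Imm(M,\R^2)$ we write
\[
D_s=|c'|^{-1}\partial_\theta\,,\quad \ud s=|c'|\ud\theta\,,\quad v=D_sc=e^{i\alpha}\,,\quad n=iv\,,\quad\kappa=D_s\alpha\,,
\]
and $\ell$ is the length of $c$. A closed curve has rotation number $k$ if $\int\alpha'\ud\theta=2\pi k$. This number labels the components of $\Imm(S^1,\R^2)$ \cite{Wh}. We call a closed curve \emph{symmetric} if $c'(\theta+\pi)=-c'(\theta)$. In that case $k$ is odd and $\alpha-k\theta$ is $\pi$-periodic.

The energy of a smooth path of curves is $E(c)=\int_0^1G_c(c_t,c_t)\ud t$. The squared distance $\dist(c_0,c_1)^2$ is the infimum of $E$ over the paths from $c_0$ to $c_1$. We write $\dist_\cl$ if $M=S^1$ and $\dist_\op$ if $M=[0,2\pi]$. A \emph{minimizing geodesic} is a smooth path that attains the infimum; it has constant speed. All four metrics ignore translations, and the first two also ignore rotations. Curves are called distinct if they are distinct modulo these motions.

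\subsection{The $R$-transform}
For a tangent vector $h$ at $c$ put
\[
u=\langle D_sh,v\rangle\,,\qquad\omega=\langle D_sh,n\rangle\,,\qquad w=\langle D_s^2h,n\rangle\,.
\]
The first three metrics belong to the family
\begin{equation}\label{family}
G_c(h,h)=\int_M u^2+a\,\omega^2+\phi(\kappa)\,w^2\ud s\,.
\end{equation}
Here $a\ge0$ is constant, $I$ is $\R$ or $\R_{>0}$, and $\phi:I\to\R_{>0}$ is smooth. If $I=\R_{>0}$, only curves with $\kappa>0$ are admitted. We use the transform of \cite[Sect.~5.2]{BBM},
\[
R(c)=(x,\alpha,y)=\big(\sqrt{|c'|},\,\alpha,\,\kappa|c'|^2\big)\,,\qquad dR(c).h=\big(\tfrac12xu,\ \omega,\ x^4w\big)\,,
\]
with values in $N=\R_{>0}\times S^1\times I$. On $N$ let
\[
g=4\,dx^2+a\,x^2d\alpha^2+W\,dy^2\,,\qquad W=x^{-6}\phi(x^{-4}y)\,.
\]
Then $E(c)=\cE(R\circ c)$, where $\cE(q)=\int_0^1\!\int_M g(q_t,q_t)\ud\theta\ud t$. A smooth map $q:M\to N$ is the transform of a curve if and only if $y=x^2\alpha'$ and, in case $M=S^1$,
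\[
H_\cl(q):=\int_{S^1}x^2e^{i\alpha}\ud\theta=0\,.
\]

\subsection{The $L^2$-metric}
The next fact is well known. It holds on a circle of any length.

\begin{lemma}\label{lem:L2}
Let $U\subset\R^m$ be open and convex, with a Riemannian metric $g$ and distance $d_g$. For $q_0,q_1\in C^\infty(M,U)$, the infimum of $\cE$ over smooth paths from $q_0$ to $q_1$ equals $\int_Md_g(q_0,q_1)^2\ud\theta$. A path attains it if and only if $t\mapsto q(t,\theta)$ is a minimizing geodesic for every $\theta$.
\end{lemma}

\begin{proof}
The energy of $t\mapsto q(t,\theta)$ is at least $d_g(q_0(\theta),q_1(\theta))^2$. This gives the lower bound and the case of equality.

For the upper bound fix $\ep>0$. Given $\theta_0$, choose a smooth path $\gamma$ from $q_0(\theta_0)$ to $q_1(\theta_0)$ whose energy is within $\ep$ of the infimum. For $\theta$ near $\theta_0$ the path
\[
\gamma(t)+(1-t)\big(q_0(\theta)-q_0(\theta_0)\big)+t\big(q_1(\theta)-q_1(\theta_0)\big)
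\]
is optimal up to $2\ep$. Finitely many such families cover $M$. Combine them by a partition of unity in $\theta$ that takes only the values $0$ and $1$ outside a set of small measure. Positions and velocities stay in a compact set that does not depend on the partition. So the exceptional set contributes arbitrarily little to $\cE$.
\end{proof}

\subsection{Relaxed paths}
A \emph{relaxed path} from $c_0$ to $c_1$ is a smooth map $q=(x,\alpha,y):[0,1]\times M\to N$ such that
\begin{enumerate}
\item[(i)] $q(0)=R(c_0)$ and $q(1)=R(c_1)$;
\item[(ii)] if $M=S^1$, then $H_\cl(q(t))=0$ for all $t$;
\item[(iii)] if $I=\R_{>0}$, then $y\le x^2\alpha'$.
\end{enumerate}
Thus the equation $y=x^2\alpha'$ is dropped if $I=\R$, and it becomes an inequality if $I=\R_{>0}$.

\begin{theorem}\label{thm:relax}
For every metric \eqref{family}, on open and on closed curves,
\[
\dist(c_0,c_1)^2=\inf\{\cE(q):q\text{ is a relaxed path from }c_0\text{ to }c_1\}\,.
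\]
More precisely, let $q$ be a relaxed path that is independent of $t$ near $t=0$ and near $t=1$. Then there are paths of curves $c^\delta$ from $c_0$ to $c_1$ with $E(c^\delta)\to\cE(q)$ as $\delta\to0$. The components $x$ and $y$ of $R(c^\delta)$ are uniformly bounded, and $R(c^\delta(t))\to q(t)$ in measure for each $t$.
\end{theorem}

The proof is given in Sect.~\ref{sec:relax}.

\section{The flat metric}

\subsection{The space of closed curves}
For \eqref{m1} we have $a=0$ and $W=y^{-3/2}$. With $z=y^{1/4}=\sqrt{|c'|}\,\kappa^{1/4}$ we recover the flat metric $g=4dx^2+16dz^2$ of \cite[Sect.~3]{BBM}.

\begin{theorem}\label{thm:m1}
Let $c_0,c_1$ be symmetric closed curves with positive curvature and the same rotation number. For the metric \eqref{m1},
\[
\dist_\cl(c_0,c_1)^2=\dist_\op(c_0,c_1)^2=\int_{S^1}4(x_1-x_0)^2+16(z_1-z_0)^2\ud\theta\,.
\]
If $c_0$ and $c_1$ are distinct, no minimizing geodesic of closed curves joins them.
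\end{theorem}

\begin{proof}
By Lem.~\ref{lem:L2} the integral is a lower bound for $\dist_\op^2\le\dist_\cl^2$. Interpolate $x$, $z$ and real lifts of $\alpha$ linearly in $t$. This path has the stated energy, and it satisfies (ii) by symmetry. The function $x^{-2}y=z^4x^{-2}$ is strictly convex on $\R_{>0}^2$, since its Hessian has positive diagonal entries and determinant $8z^6x^{-6}$. Hence
\[
x^{-2}y\le(1-t)\alpha_0'+t\alpha_1'=\alpha'\,.
\]
So the path is relaxed, and Thm.~\ref{thm:relax} gives the formula.

Along a minimizing geodesic, $x$ and $z$ would be affine in $t$, by Lem.~\ref{lem:L2}. If $(x_0,z_0)\ne(x_1,z_1)$, strict convexity gives $\int x^{-2}y\ud\theta<2\pi k$ at $t=1/2$. This is impossible for a closed curve of rotation number $k$.
\end{proof}

\section{The second metric}

\subsection{The half-plane $(\R_{>0}\times\R,g)$}
For \eqref{m2} only $(x,y)\in P:=\R_{>0}\times\R$ enters the energy, and $g=4dx^2+x^{-6}dy^2$. By \cite[Sect.~4.5]{BBM} the curvature of $g$ is $-3x^{-2}$, and the geodesic equation is
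\begin{equation}\label{geod2}
x_{tt}=-\tfrac34x^{-7}y_t^2\,,\qquad y_{tt}=6x^{-1}x_ty_t\,.
\end{equation}
The trajectories are computed there as well. We record the distance in a convenient form. Let $S$ solve $\ddot S=-3S^5$ with $S(0)=0$ and $\dot S(0)=1$, and let $T$ be its first positive zero.

\begin{lemma}\label{lem:half}
The space $(P,d_g)$ is CAT(0), and any two points $(x_0,y_0)$, $(x_1,y_1)$ are joined by a unique geodesic, which is minimizing. If $y_0=y_1$, their distance is $2|x_1-x_0|$. Otherwise it is $2b(\tau_1-\tau_0)$, where $b>0$ and $0<\tau_0<\tau_1<T$ are the unique solution of
\[
x_0=bS(\tau_0)\,,\qquad x_1=bS(\tau_1)\,,\qquad|y_1-y_0|=\tfrac12b^4\big[\tau-S\dot S\big]_{\tau_0}^{\tau_1}\,.
\]
\end{lemma}

\begin{proof}
The retraction $(x,y)\mapsto(\max(x,\ep),y)$ does not increase lengths. Hence any two points of the complete set $\{x\ge\ep\}$ are joined inside it by a shortest path of $P$. Since $x$ is concave along geodesics, this set is convex. It is simply connected and negatively curved, hence CAT(0) by the Cartan--Hadamard theorem \cite[II.4.1]{BH}. This proves the first sentence.

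We have $\dot S^2+S^6=1$ and $\partial_\tau(\tau-S\dot S)=4S^6$. So the curves
\[
x=bS(\tau)\,,\qquad y=\mathrm{const}\pm\tfrac12b^4(\tau-S\dot S)
\]
solve \eqref{geod2} and have speed $2b$. Up to affine changes of time, they realize all initial data with $y_t\neq0$. The remaining geodesics have constant $y$.
\end{proof}

\subsection{The geodesic distance}
Let $\overline P$ be the metric completion of $P$.

\begin{theorem}\label{thm:m2}
For the metric \eqref{m2} and any two closed curves of the same rotation number,
\[
\dist_\cl(c_0,c_1)^2=\dist_\op(c_0,c_1)^2=\int_{S^1}d_g\big((x_0,y_0),(x_1,y_1)\big)^2\ud\theta\,.
\]
Modulo Euclidean motions, the metric completion of each component of $\Imm(S^1,\R^2)$ is the CAT(0) space $L^2(S^1,\overline P)$.
\end{theorem}

\begin{proof}
The integral is a lower bound by Lem.~\ref{lem:L2}. By the same lemma and Thm.~\ref{thm:relax}, it suffices to complete any smooth path $(x,y)$ with the given endpoints to a relaxed path. Indeed, $\alpha$ does not enter $\cE$.

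Choose a path $\gamma$ of closed curves from $c_0$ to $c_1$. Define $\lambda(t)>0$ and diffeomorphisms $\varphi(t,\cdot)$ of $S^1$ by
\[
\lambda(t)\int_0^{\varphi(t,\theta)}|\gamma'(t,\cdot)|=\int_0^\theta x(t,\cdot)^2\,,\qquad\varphi(t,2\pi)=2\pi\,.
\]
The closed curves $\lambda\,\gamma\circ\varphi$ join $c_0$ to $c_1$ and have speed $x^2$. Take $\alpha$ to be their turning angle. Then (i) and (ii) hold, and the formula follows.

So each component embeds isometrically into $L^2(S^1,\overline P)$, which is complete and CAT(0) because $\overline P$ is \cite{KS}. Step functions are dense in this space, and hence so are smooth maps $S^1\to P$. Every smooth map lies on a loop $(x,y)$ based at the transform of $c_0$ and constant near its ends. We complete this loop to a relaxed path as above. Subsets of $P$ on which $x$ and $|y|$ are bounded are $d_g$-bounded. The second part of Thm.~\ref{thm:relax} therefore shows that the smooth map is an $L^2$-limit of transforms of curves in the component of $c_0$.
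\end{proof}

\subsection{Minimizing geodesics}

\begin{theorem}\label{thm:m2min}
A path of closed curves is a minimizing geodesic for \eqref{m2} if and only if $(x,y)$ solves \eqref{geod2} for every $\theta$. In that case its initial velocity $h$ satisfies
\begin{equation}\label{Q2}
\int_{S^1}2uw+3\kappa\,(u^2+w^2)\ud s=0\,.
\end{equation}
At each closed curve the solutions $h$ of \eqref{Q2} form a closed nowhere dense cone. If $|\kappa|>1/3$ everywhere, then no minimizing geodesic joins the curve to a distinct one.
\end{theorem}

\begin{proof}
The first claim follows from Thm.~\ref{thm:m2} and Lems.~\ref{lem:L2} and \ref{lem:half}. Insert $x_t=\frac12xu$, $y_t=x^4w$ and $y=x^4\kappa$ into
\begin{equation}\label{second}
(x^{-2}y)_{tt}=x^{-2}y_{tt}-4x^{-3}x_ty_t+y\,\big(6x^{-4}x_t^2-2x^{-3}x_{tt}\big)\,.
\end{equation}
With \eqref{geod2} this gives $(x^{-2}y)_{tt}=x^2\big(uw+\frac32\kappa(u^2+w^2)\big)$. Since $\int x^{-2}y\ud\theta=2\pi k$ is constant in time, \eqref{Q2} follows.

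The left side of \eqref{Q2} is a continuous quadratic form in $h$, so its zero set is nowhere dense unless the form vanishes identically. Choose $\omega\ne0$, supported in a short arc on which $\kappa\ne0$, with $\int\omega n\ud s=0$. Define $h$ by $D_sh=\omega n$. Then $u=0$ and $w=D_s\omega$, so the form takes the value $3\int\kappa(D_s\omega)^2\ud s\ne0$.

If $|\kappa|>1/3$, the integrand in \eqref{Q2} is a definite form in $(u,w)$. Hence $u=w=0$, and the geodesic has speed zero.
\end{proof}

\begin{remark*}
Since \eqref{Q2} is homogeneous, a geodesic that violates it minimizes on no interval $[0,\ep]$. The obstruction comes from the condition $\int x^{-2}y\ud\theta\in2\pi\Z$. A curve closes up smoothly only if this holds in addition to $H_\cl=0$. The condition is omitted from the description of the image in \cite[Sects.~3.5 and 4.4]{BBM}.
\end{remark*}

\section{The third metric}

\subsection{The geodesic distance}
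For \eqref{m3} we have $g=4dx^2+x^2d\alpha^2+x^{-6}dy^2$. Let $\tilde d$ be the distance on the universal cover $\R_{>0}\times\R\times\R$ of $N$. We choose continuous real lifts of the turning angles over $[0,2\pi]$.

\begin{theorem}\label{thm:m3}
For the metric \eqref{m3} the following holds.
\begin{enumerate}
\item For all open curves,
\[
\dist_\op(c_0,c_1)^2=\inf_{j\in\Z}\int_0^{2\pi}\tilde d\big((x_0,\alpha_0,y_0),(x_1,\alpha_1+2\pi j,y_1)\big)^2\ud\theta\,.
\]
\item For all closed curves, $\dist_\cl(c_0,c_1)$ is the geodesic distance between $R(c_0)$ and $R(c_1)$ in $H_\cl^{-1}(0)\subset C^\infty(S^1,N)$, equipped with the $L^2$-metric.
\item For symmetric closed curves of the same rotation number, $\dist_\cl=\dist_\op$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) restates Thm.~\ref{thm:relax}. For (1), lift relaxed paths to the cover and apply Lem.~\ref{lem:L2}. For (3), fix $j$ and apply that lemma on $\R/\pi\Z$ to $(x,\alpha-k\theta,y)$. Translations in $\alpha$ are isometries, so adding $k\theta$ back does not change the energy. As $k$ is odd, the resulting paths satisfy (ii) by symmetry. Hence $\dist_\cl\le\dist_\op$, and the reverse inequality is clear.
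\end{proof}

\subsection{Minimizing geodesics}

\begin{theorem}\label{thm:m3min}
The initial velocity of a minimizing geodesic of closed curves for \eqref{m3} satisfies, at every point of $S^1$,
\begin{equation}\label{Q3}
D_s(u\omega)+uw+\tfrac12\kappa\,(3u^2+3w^2-\omega^2)=0\,.
\end{equation}
At each closed curve the solutions $h$ of \eqref{Q3} form a closed nowhere dense cone.
\end{theorem}

\begin{proof}
By Thm.~\ref{thm:relax}, the transform of a minimizing geodesic minimizes $\cE$ among all relaxed paths. The constraint $H_\cl=0$ is regular. Indeed, near a closed curve it can be restored by multiplying $x^2$ by $1+\langle\nu,e^{i\alpha}\rangle$, where $\nu\in\R^2$ solves a linear system with the positive definite matrix $\int x^2e^{i\alpha}\otimes e^{i\alpha}\ud\theta$. So there is a Lagrange multiplier $\mu(t)\in\R^2$ with
\[
4x_{tt}=x\alpha_t^2-3x^{-7}y_t^2+2x\langle\mu,v\rangle\,,\qquad(x^2\alpha_t)_t=x^2\langle\mu,n\rangle\,,\qquad(x^{-6}y_t)_t=0\,.
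\]
These equations read $x_{tt}=\frac14x\big(\omega^2-3w^2+2\langle\mu,v\rangle\big)$, $\alpha_{tt}=-u\omega+\langle\mu,n\rangle$ and $y_{tt}=3x^4uw$. Using \eqref{second} and $D_sn=-\kappa v$, we find
\begin{align*}
(x^{-2}y)_{tt}&=x^2\big(uw+\tfrac12\kappa(3u^2+3w^2-\omega^2)-\kappa\langle\mu,v\rangle\big)\,,\\
\alpha'_{tt}&=x^2\big(-D_s(u\omega)-\kappa\langle\mu,v\rangle\big)\,.
\end{align*}
Along a path of curves $x^{-2}y=\alpha'$, so the two expressions agree. The multiplier cancels, and \eqref{Q3} remains.

The left side of \eqref{Q3} is continuous and quadratic in $h$. For $h=ic$ it equals $-\kappa/2$, which does not vanish identically. Hence its zero set is nowhere dense.
\end{proof}

\begin{remark*}
For the unit circle and $h=(0,\sin\theta)$, the left side of \eqref{Q3} equals $1/2$ at $\theta=0$. So the geodesic with these initial data, computed numerically in \cite[Fig.~2]{BBM}, minimizes on no interval $[0,\ep]$.
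\end{remark*}

\section{The full $H^2$-metric}

\subsection{The metric and its minimizing geodesics}
We treat \eqref{m4} as a member of a larger class, on closed curves in $\R^d$ with $d\ge2$. Let $\hat f_m$ be the Fourier coefficients of $f$ with respect to the arc length of $c$. For real $j\ge0$ put
\[
[f]_{j,c}^2=\ell\sum_{m\in\Z}|2\pi m/\ell|^{2j}|\hat f_m|^2\,.
\]
For integer $j$ this is $\int|D_s^jf|^2\ud s$. We consider the metrics
\begin{equation}\label{sob}
G_c(h,h)=\sum_{j\in\Sigma}a_j[h]_{j,c}^2\,,\qquad a_j>0\,,
\end{equation}
where $\Sigma\subset\{0\}\cup[1,\infty)$ is finite, $\min\Sigma\le1$, and the order $p=\max\Sigma$ exceeds $3/2$. Metric \eqref{m4} has $\Sigma=\{1,2\}$. The class also contains the constant coefficient metrics of \cite{BMM,Br15} and the metrics of order $p>3/2$ in \cite{BHM}.

Let $\cI^p=\{c\in H^p(S^1,\R^d):c'\ne0\text{ everywhere}\}$. If $0\notin\Sigma$, we work modulo translations and represent geodesics by curves with $\int c\ud\theta=0$. With this convention $G$ is a smooth strong Riemannian metric on $\cI^p$; see Sect.~\ref{sec:structure}.

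\begin{theorem}\label{thm:m4}
Let $G$ be a metric \eqref{sob} of order $p>3/2$.
\begin{enumerate}
\item Let $k\in\mathbb N$. Every geodesic $c:[0,1]\to\cI^p$ with $c(0),c(1)\in H^{p+k}$ is a smooth path in $H^{p+k}$. In particular, a geodesic with smooth endpoints is smooth.
\item Any two curves $c_0,c_1$ in the same component of $\Imm(S^1,\R^d)$ are joined by a minimizing geodesic in $\Imm(S^1,\R^d)$.
\item For such curves, the infimum of $\dist(c_0,c_1\circ\psi)$ over the orientation preserving $H^p$-diffeomorphisms $\psi$ of $S^1$ is attained, and every minimizer is a smooth diffeomorphism.
\end{enumerate}
\end{theorem}

In (3) the distance is that of $\cI^p$; by (1) and (2) it agrees with the previous one on smooth curves. Parts (2) and (3) together give smooth minimizing geodesics between unparameterized smooth curves. The proof is given in Sect.~\ref{sec:reg}.

\section{Relaxation of the constraints}\label{sec:relax}

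\subsection{Construction of the approximating paths}
We prove Thm.~\ref{thm:relax} by a variant of one-dimensional convex integration \cite{Gr}. On many short intervals we freeze $y$ at $\pm1$ and make $x$ small. The curve then turns at the high rate $\alpha'=\pm x^{-2}$, while the term $Wy_t^2$ vanishes.

The transform of a path of curves is a relaxed path. A change of time with derivative in $[0,1+\ep]$ makes a relaxed path constant near both ends, and it multiplies $\cE$ by at most $1+\ep$. So it suffices to prove the second part of the theorem. Let $q=(x,\alpha,y)$ be as stated there. The constants $C$ below depend on $q$ and on the metric, but not on $\delta$.

\emph{Step 1: the defect.} The function $f=\alpha'-x^{-2}y$ has compact support in $(0,1)\times M$. Write $f=m_+-m_-$ with smooth functions $m_\pm\ge0$ of compact support in $(0,1)\times M$. If $I=\R$, take for $m_-$ a large bump function of $t$. If $I=\R_{>0}$, take $m_-=0$, which is possible by (iii). Taylor's formula and $m_\pm\ge0$ give
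\begin{equation}\label{glaeser}
(\partial_tm_\pm)^2\le Cm_\pm\,.
\end{equation}
Choose a smooth cutoff $\eta(t)\in[0,1]$, with compact support in $(0,1)$, that equals $1$ near the supports of $m_\pm$.

\emph{Step 2: the corners.} For small $\delta>0$ choose smooth $2\pi$-periodic functions $\chi_\pm$ and $\psi_\pm$ as follows. The functions $\chi_\pm$ take values in $[0,1]$. Their supports are disjoint, and each fills at most the fraction $\delta$ of a period. The functions $\psi_\pm\ge0$ have mean value $1$, and $\chi_\pm=1$ on the support of $\psi_\pm$. If $I=\R_{>0}$, set $\chi_-=\psi_-=0$ instead.

From now on these functions are evaluated at $K\theta$, where the integer $K\ge1/\delta$ is fixed in Step 3. Let $\chi=\chi_++\chi_-$, and let $B\subset M$ be its support, so that $|B|\le4\pi\delta$. Define $\tilde x>0$ and $\tilde y$ by
\[
\tilde x^{-2}=x^{-2}+m_+\psi_++m_-\psi_-\,,\qquad\tilde y=(1-\eta\chi)\,y+\eta\,(\chi_+-\chi_-)\,.
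\]
Then $\tilde x\le x$, and $\tilde y$ stays in a fixed compact subset of $I$. Where $m_\pm\psi_\pm\ne0$, we have $\chi=1$ and $\tilde y=\pm1$. Therefore
\[
\tilde x^{-2}\tilde y-\alpha'=x^{-2}(\tilde y-y)+m_+(\psi_+-1)-m_-(\psi_--1)\,.
\]
Let $\beta(t,\theta)$ be the integral of this function from $0$ to $\theta$. The first term is supported in $B$, and it is bounded together with its $t$-derivative. In the other terms we integrate by parts, using that the primitive of $\psi_\pm(K\theta)-1$ is bounded by $2\pi/K$. This gives
\begin{equation}\label{beta}
|\beta|+|\beta_t|\le C\delta\,.
\end{equation}

\emph{Step 3: the cost of the corners.} We have $\tilde x_t=\tilde x^3\big(x^{-3}x_t-\frac12\sum_\pm\psi_\pm\partial_tm_\pm\big)$. With \eqref{glaeser} this yields
\[
\tilde x_t^2\le C+C\,(\Phi_++\Phi_-)\,,\qquad\Phi_\pm=\frac{m_\pm\psi_\pm^2}{(1+m_\pm\psi_\pm)^3}\le\min\Big(\psi_\pm,\frac1{m_\pm}\Big)\,.
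\]
In particular $\int_M\tilde x_t^2\ud\theta\le C$ for every $t$. The mean of $\Phi_\pm$ over the fast variable $K\theta$ is zero where $m_\pm=0$, and it is at most $\min(1,\delta/m_\pm)$ elsewhere. By periodic averaging we can choose $K\ge1/\delta$ so large that
\[
\int_0^1\!\!\int_M\Phi_\pm\le\delta+\iint_{\{m_\pm>0\}}\min(1,\delta/m_\pm)\,.
\]
The right side tends to zero with $\delta$, by dominated convergence. Hence
\begin{equation}\label{cost}
\int_0^1\!\!\int_B\tilde x_t^2\ud\theta\ud t\longrightarrow0\qquad(\delta\to0)\,.
\end{equation}

\emph{Step 4: closing the curves.} With $\lambda(t)\in\R$ and $\nu(t)\in\R^2$ still to be chosen, put
\begin{gather*}
\hat\alpha=\alpha+\beta-\lambda\int_0^\theta(1-\chi)\,,\qquad\hat v=e^{i\hat\alpha}\,,\qquad\zeta=1+(1-\chi)\langle\nu,\hat v\rangle\,,\\
\hat x^2=\zeta\,\tilde x^2\,,\qquad\hat y=\hat x^2\hat\alpha'=\zeta\,\big(\tilde y-\lambda(1-\chi)x^2\big)\,.
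\end{gather*}
For open curves take $\lambda=0$ and $\nu=0$. For closed curves take $\lambda=\beta(t,2\pi)/\int_{S^1}(1-\chi)$, so that $\hat\alpha-\alpha$ is a smooth function on $S^1$. By \eqref{beta}, $\lambda$ and $\hat\alpha-\alpha$ are $O(\delta)$, and so are their $t$-derivatives. The condition $H_\cl(\hat x,\hat\alpha,\hat y)=0$ is then the linear system
\[
A\nu=-\int_{S^1}(\tilde x^2\hat v-x^2e^{i\alpha})\ud\theta\,,\qquad A=\int_{S^1}(1-\chi)\,x^2\,\hat v\otimes\hat v\ud\theta\,,
\]
where we used (ii). The matrix $A$ is within $O(\delta)$ of $\int x^2e^{i\alpha}\otimes e^{i\alpha}\ud\theta$. The latter is positive definite, because the tangents of a closed immersed curve span the plane. So $A^{-1}$ and $A_t$ are bounded. The right side of the system is $O(\delta)$. Its $t$-derivative is $O(\delta^{1/2})$, since $\int_B|\tilde x_t|\ud\theta\le C|B|^{1/2}$. Thus $|\nu|+|\nu_t|\le C\delta^{1/2}$.

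For small $\delta$, the map $\hat q=(\hat x,\hat\alpha,\hat y)$ takes values in $N$ and satisfies all constraints. It equals $q$ near $t=0$ and $t=1$. Hence it is the transform of a path $c^\delta$ from $c_0$ to $c_1$.

\subsection{Convergence of the energy}
Outside $B$ we have $|\hat q-q|+|\hat q_t-q_t|\le C\delta^{1/2}$. On $B$ the functions $\hat x$, $\hat y$ and $\hat\alpha_t$ are bounded, and $|\hat x_t|\le C+C|\tilde x_t|$.

It remains to bound $W\hat y_t^2$ on $B$. At a point where $\tilde x\ne x$, we have $\chi=1$ and $\hat y=\pm1$ for all nearby times, so this term vanishes. At a point where $\tilde x=x$, the pair $(\hat x,\hat y)$ lies in a fixed compact subset of $\R_{>0}\times I$, and $\hat y_t$ is bounded. So the term is bounded.

By \eqref{cost}, the contribution of $B$ to $\cE(\hat q)$ tends to zero. Therefore $E(c^\delta)=\cE(\hat q)\to\cE(q)$. The other assertions of Thm.~\ref{thm:relax} are contained in these estimates.\qed

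\section{Existence and regularity of minimizing geodesics}\label{sec:reg}

\subsection{The structure of the metric}\label{sec:structure}
Throughout this section $G$ is a metric \eqref{sob} and $\rho=|c'|$. We write $\|f\|_j^2=\sum_m(1+m^2)^j|f_m|^2$ for the Sobolev norms, where $f_m$ are the Fourier coefficients in $\theta$. We use three standard facts about $H^b(S^1)$ with $b>1/2$; see \cite{RS}. Composition from the left with a smooth function is a smooth map on $H^b$. Multiplication $H^b\times H^j\to H^j$ is bounded for $0\le j\le b$. Finally,
\begin{equation}\label{tame}
\|f_1f_2\|_b\le C\big(\|f_1\|_b\|f_2\|_{L^\infty}+\|f_1\|_{L^\infty}\|f_2\|_b\big)\,.
\end{equation}
Fix $r$ with $\max(3/2,p-1)<r<p$. For pairs $(f_1,f_2)$ define the quadratic form
\[
B_c(f_1,f_2)=a_0[f_1]_{0,c}^2+\sum_{j\in\Sigma,\ j\ge1}a_j[f_2]_{j-1,c}^2\,,
\]
with $a_0=0$ if $0\notin\Sigma$. Then $G_c(h,h)=B_c(h,\rho^{-1}h')$. The point is that $B_c$ needs less regularity of $c$ than $G_c$ does.

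\begin{lemma}\label{lem:B}
\begin{enumerate}
\item The map $c\mapsto B_c$ is smooth from $\cI^r$ to the bounded quadratic forms on $H^{p-1}\times H^{p-1}$.
\item Let $\Lambda^{-1}\le\rho\le\Lambda$. If $j>1$, assume also that $\|\rho\|_b\le\Lambda$ for some $b>1/2$ with $b\ge j-1$. Then $\|f\|_j\le C([f]_{0,c}+[f]_{j,c})$, where $C$ depends only on $\Lambda$, $j$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\sigma<1$, Parseval's identity in the arc length variable and a change of variables give
\begin{equation}\label{gagliardo}
[f]_{\sigma,c}^2=C_\sigma\int_{S^1}\!\int_\R\frac{|f(\theta+\tau)-f(\theta)|^2}{|\tau|^{1+2\sigma}}\,
\frac{\rho(\theta)\,\rho(\theta+\tau)}{\big(\int_0^1\rho(\theta+\lambda\tau)\ud\lambda\big)^{1+2\sigma}}\ud\tau\ud\theta\,.
\end{equation}
The second fraction is a bounded continuous function of $(\theta,\tau)$. In the supremum norm it depends smoothly on $\rho\in C^0(S^1,\R_{>0})$. So $[\,\cdot\,]_{\sigma,c}^2$ is a form on $H^\sigma$ that depends smoothly on $c\in\cI^r$. The same is clear for $\sigma=0$.

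For $j=m+\sigma\le p-1$, with $m$ an integer and $0\le\sigma<1$, we have $[f]_{j,c}=[D_s^mf]_{\sigma,c}$. The function $\rho^{-1}\in H^{r-1}$ is a multiplier on $H^i$ for $0\le i\le p-2$. Hence $D_s^m:H^{p-1}\to H^\sigma$ depends smoothly on $c\in\cI^r$. This proves (1).

Part (2) is clear for $j=0$ and $j=1$, and it follows from \eqref{gagliardo} for $0<j<1$. For $j>1$ we estimate
\[
\|f\|_j\le C\big(\|f\|_0+\|\rho D_sf\|_{j-1}\big)\le C\big(\|f\|_0+\|D_sf\|_{j-1}\big)\,.
\]
Now use induction and $[f]_{1,c}\le[f]_{0,c}+[f]_{j,c}$.
\end{proof}

Since $\min\Sigma\le1$, comparison of the Fourier multipliers shows that
\begin{equation}\label{interp}
[D_sh]_{j,c}^2\le C\,G_c(h,h)\qquad(0\le j\le p-1)\,,
\end{equation}
with $C$ independent of $c$. Together with Lem.~\ref{lem:B}, this shows that $G$ is a smooth strong metric on $\cI^p$, modulo translations if $0\notin\Sigma$. This fact is known \cite{BMM,BBK}. In particular the geodesic flow is smooth, and the geodesics are exactly the critical points of the energy among $H^1$-paths with fixed ends.

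Let $\cH=H^1([0,1],H^p)$, with norm $\|h\|$, and let $|h|_*$ be the weaker norm of $H^1([0,1],H^r)$. The paths in $\cI^p$ form an open set $\cP\subset\cH$, and $E$ is smooth on $\cP$.

\subsection{Existence of minimizers}
The next lemma follows the direct method of \cite{NPV,Br15,BHM}. We include the proof in order to cover all metrics \eqref{sob} and a free end.

\begin{lemma}\label{lem:exist}
Let $c_0,c_1$ be smooth curves in the same component. Then $E$ attains its infimum on the set of $c\in\cP$ with $c(0)=c_0$ and $c(1)=c_1$. The same holds if the last condition is replaced by $c(1)=c_1\circ\psi$, where $\psi$ ranges over the orientation preserving $H^p$-diffeomorphisms.
\end{lemma}

\begin{proof}
Consider competitors $c$ of bounded energy. Put $e(t)=G_c(c_t,c_t)^{1/2}$ and $F=D_sc_t$. Then $e$ is bounded in $L^2$, and
\begin{equation}\label{ode}
\partial_tc'=\rho F\,,\qquad\partial_t\rho=\langle c',F\rangle\,.
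\end{equation}
By \eqref{interp} we have $|\partial_t\sqrt\ell|\le Ce$, so $\ell$ is bounded. The function $F$ has mean zero with respect to $\ud s$. The Cauchy--Schwarz inequality for its Fourier series therefore gives
\[
\|F\|_{L^\infty}\le C\ell^{p-3/2}[F]_{p-1,c}\le Ce\,.
\]
Hence $|\partial_t\log\rho|\le Ce$, and $\rho$ is bounded above and away from zero.

Let $b=\min(1,p-1)$. By Lem.~\ref{lem:B}(2) and \eqref{interp}, $\|F\|_b\le Ce$. Since $H^b$ is an algebra, Gronwall's inequality for \eqref{ode} bounds $\|c'\|_b+\|\rho\|_b$. We may now repeat the argument with $\min(b+1,p-1)$ in place of $b$. After finitely many steps we obtain $\|c_t'\|_{p-1}\le Ce$. If $0\in\Sigma$, then also $\|c_t\|_0\le Ce$. If $0\notin\Sigma$, we translate the curves so that $\int c\ud\theta$ is affine in $t$. In both cases a minimizing sequence $c^m$ is bounded in $\cH$.

A subsequence converges weakly in $\cH$ and, by the Arzel\`a--Ascoli theorem, strongly in $C([0,1],H^r)$. The limit $c$ lies in $\cP$, because of the lower bound for $\rho$. The functions $\rho_m^{-1}(c^m_t)'$ are bounded in $L^2([0,1],H^{p-1})$, and $\rho_m^{-1}\to\rho^{-1}$ uniformly. Hence they converge weakly in this space to $\rho^{-1}c_t'$. By Lem.~\ref{lem:B}(1), $B_{c^m(t)}\to B_{c(t)}$ in norm, uniformly in $t$. As these forms are non-negative, $E(c)\le\liminf E(c^m)$.

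For the free end, let $c^m(1)=c_1\circ\psi_m$, with lifts satisfying $\psi_m(0)\in[0,2\pi]$. Write $s_\gamma(\theta)=\int_0^\theta|\gamma'|$. Then
\[
\psi_m=s_{c_1}^{-1}\big(s_{c_1}(\psi_m(0))+s_{c^m(1)}\big)\,.
\]
A subsequence converges uniformly to a map $\psi$ given by the same formula with $c(1)$ in place of $c^m(1)$. This map is an $H^p$-diffeomorphism, and $c(1)=c_1\circ\psi$.
\end{proof}

\subsection{The second variation}
The main estimate is an inequality of G\aa rding type. It plays the role that Fredholm properties of the exponential map play on diffeomorphism groups \cite{MP}.

\begin{lemma}\label{lem:garding}
For every $c\in\cP$ there are $\gamma,C>0$ such that
\[
d^2E(c)(h,h)\ge\gamma\|h\|^2-C|h|_*^2\qquad\text{for all }h\in\cH\text{ with }h(0)=0\,.
\]
\end{lemma}

\begin{proof}
We have $E(c)=\int_0^1B_c(c_t,F)\ud t$ with $F=\rho^{-1}c_t'$. The first two variations of $F$ in the direction $h$ are
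\begin{align*}
\Theta&=\rho^{-1}h_t'-\rho^{-3}\langle c',h'\rangle c_t'\,,\\
\Theta_2&=-2\rho^{-3}\langle c',h'\rangle h_t'+\big(3\rho^{-5}\langle c',h'\rangle^2-\rho^{-3}|h'|^2\big)c_t'\,.
\end{align*}
In $L^2([0,1],H^{p-1})$ the norm of $\Theta$ is $O(\|h\|)$. By \eqref{tame} and $H^{r-1}\subset L^\infty$, the norm of $\Theta_2$ is $O(\|h\|\,|h|_*)$. By Lem.~\ref{lem:B}(1), the first and second variations of $B_c$ have norms $O(|h|_*)$ and $O(|h|_*^2)$, uniformly in $t$. Therefore
\[
d^2E(c)(h,h)=2\int_0^1B_c(h_t,\Theta)\ud t+O(\|h\|\,|h|_*)\,.
\]
Lem.~\ref{lem:B}(2) gives
\[
B_c(h_t,\Theta)\ge a_p[\Theta]_{p-1,c}^2\ge\gamma_1\|\Theta\|_{p-1}^2-C\|\Theta\|_0^2
\]
for some $\gamma_1>0$, and $\int_0^1\|\Theta\|_0^2\ud t\le C|h|_*^2$.

Finally, $h'$ solves the linear initial value problem
\[
\partial_th'=\rho\,\Theta+\rho^{-2}\langle c',h'\rangle c_t'\,,\qquad h'(0)=0\,,
\]
in the algebra $H^{p-1}$, with a coefficient that is square integrable in time. By Gronwall's inequality, the norm of $h'$ in $H^1([0,1],H^{p-1})$ is bounded by a multiple of the norm of $\Theta$ in $L^2([0,1],H^{p-1})$. Thus
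\[
\|h\|^2\le C\int_0^1\|\Theta\|_{p-1}^2\ud t+C|h|_*^2\,.
\]
Combine these estimates, and absorb the term $O(\|h\|\,|h|_*)$ by Young's inequality.
\end{proof}

\subsection{Regularity}
Let $T_\ep f=f(\cdot+\ep)$ denote the shift in $\theta$. It acts on $H^p$ and on $\cH$ as a strongly continuous unitary group with generator $\partial_\theta$, and it preserves $E$. An element $f$ of either space has $k$ additional $\theta$-derivatives if and only if $\ep\mapsto T_\ep f$ is of class $C^k$. This way of gaining regularity is due to Ebin and Marsden \cite{EM}. Bruveris \cite{Br17} applies it to a local inverse of the exponential map, which is why he excludes conjugate points. We avoid that inverse by treating the low frequencies as additional data.

Let $\Pi$ be the orthogonal projection onto the Fourier modes in $\theta$ of frequency at most $K$. For every $f$ the curve $\ep\mapsto\Pi T_\ep f$ is smooth. Moreover,
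\begin{equation}\label{low}
|h|_*^2\le K^{2(r-p)}\|h\|^2+\|\Pi h\|^2\,,
\end{equation}
and the same inequality holds for the norms of $H^r$ and $H^p$. Let $\cH_0\subset\cH$ consist of the paths that vanish at $t=0$ and $t=1$.

\begin{proof}[Proof of Theorem \ref{thm:m4}]
(1) Write the geodesic as $c=(1-t)c_0+tc_1+b$ with $b\in\cH_0$, and put
\[
\cF(b;c_0,c_1)=E\big((1-t)c_0+tc_1+b\big)\,.
\]
Then $b$ is a critical point of $\cF(\,\cdot\,;c_0,c_1)$ on $\cH_0$. If $0\notin\Sigma$, this uses that $E$ ignores time dependent translations. By invariance, $T_\ep b$ is a critical point for the parameters $(T_\ep c_0,T_\ep c_1)$, which are of class $C^k$ in $\ep$.

By Lem.~\ref{lem:garding} and \eqref{low}, the hypothesis of Lem.~\ref{lem:ift} holds for large $K$. Hence $\ep\mapsto T_\ep b$ is of class $C^k$, which means that $c\in H^1([0,1],H^{p+k})$.

Choose $t_0$ with $c_t(t_0)\in H^{p+k}$. The geodesic flow on $T\cI^p$ is smooth and commutes with $T_\ep$. So $T_\ep c(t)$ is obtained by flowing $(T_\ep c(t_0),T_\ep c_t(t_0))$ for the time $t-t_0$. It follows that every $\partial_t^jT_\ep c(t)$ is of class $C^k$ in $(t,\ep)$, with values in $H^p$. Differentiating $k$ times at $\ep=0$ shows that $c$ is a smooth path in $H^{p+k}$.

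(2) The minimizer from Lem.~\ref{lem:exist} is a geodesic, and it is smooth by (1).

(3) By Lem.~\ref{lem:exist} a minimizing pair $(c,\psi)$ exists. Every minimizer $\psi$ belongs to such a pair, since the first part of that lemma uses only $c_1\in\cI^p$. Write $\psi=\mathrm{id}+\xi$ with $\xi\in H^p(S^1,\R)$, and $c=(1-t)c_0+t\,c_1\circ\psi+b$ with $b\in\cH_0$. As $c_1$ is smooth, the function
\[
\cF(b,\xi;c_0)=E\big((1-t)c_0+t\,c_1\circ(\mathrm{id}+\xi)+b\big)
\]
is smooth near the critical point $(b,\xi)\in\cH_0\times H^p$. By invariance, $(T_\ep b,T_\ep\xi+\ep)$ is a critical point for the parameter $T_\ep c_0$, which is smooth in $\ep$.

The second derivative of $\cF$ in the direction $(\beta,\zeta)$ equals
\[
d^2E(c)(h,h)+dE(c).\big(t\,(c_1''\circ\psi)\,\zeta^2\big)\,,\qquad h=\beta+t\,(c_1'\circ\psi)\,\zeta\,.
\]
By \eqref{tame}, the second term is $O(\|\zeta\|_p\|\zeta\|_r)$. We have $h(0)=0$ and $h(1)=(c_1'\circ\psi)\zeta$, and $c_1'\circ\psi\in H^p$ vanishes nowhere. Hence
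\[
\|\beta\|+\|\zeta\|_p\le C\|h\|\,,\qquad|h|_*\le C\big(|\beta|_*+\|\zeta\|_r\big)\,.
\]
By Lem.~\ref{lem:garding} and \eqref{low}, the hypothesis of Lem.~\ref{lem:ift} holds for large $K$, with $\Pi$ acting on both components. So $\ep\mapsto T_\ep\xi$ is smooth, and therefore $\psi$ is smooth.
\end{proof}

\appendix

\section{Families of degenerate critical points}

The following lemma is a form of the Lyapunov--Schmidt reduction.

\begin{applemma}\label{lem:ift}
Let $X,Y$ be Hilbert spaces, let $\Pi$ be an orthogonal projection in $X$, and let $\cF$ be a smooth real function near $(\xi_0,\eta_0)\in X\times Y$. Assume that, for some $\gamma,C>0$,
\[
d_1^2\cF(\xi_0,\eta_0)(\zeta,\zeta)+C\|\Pi\zeta\|^2\ge\gamma\|\zeta\|^2\qquad\text{for all }\zeta\in X\,.
\]
Let $\ep\mapsto(\xi_\ep,\eta_\ep)$ be a continuous curve with $d_1\cF(\xi_\ep,\eta_\ep)=0$. If $\eta_\ep$ and $\Pi\xi_\ep$ are of class $C^k$ in $\ep$, with $1\le k\le\infty$, then so is $\xi_\ep$ near $\ep=0$.
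\end{applemma}

\begin{proof}
Consider the equation $\nabla_1\cF(\xi,\eta)+C\,\Pi\xi=C\pi$ for $\xi$, with parameters $(\eta,\pi)\in Y\times X$. Its derivative in $\xi$ at $(\xi_0,\eta_0)$ is self-adjoint and coercive, hence invertible. By the implicit function theorem, its solutions near $(\xi_0,\eta_0,\Pi\xi_0)$ are given by a smooth map $\xi=\Psi(\eta,\pi)$. The triple $(\xi_\ep,\eta_\ep,\Pi\xi_\ep)$ solves the equation, so $\xi_\ep=\Psi(\eta_\ep,\Pi\xi_\ep)$ for small $\ep$.
\end{proof}

\end{document}
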